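\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\bs}{\boldsymbol\sigma}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\title{Painlev\'e universality at a hard edge:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We consider the unitary ensemble of the measure $(t^2-x^2)^\alpha d\mu(x)$ on $[-1,1]$ as the singularity $t>1$ approaches the hard edge. When $\mu$ is an analytic modification of a Jacobi weight, Xu and Zhao found a limiting kernel of Painlev\'e type. We prove that this limit occurs, on a suitable scale, if and only if $\mu([1-\varepsilon,1])$ is regularly varying with positive index. The proof rests on a transfer theorem for arbitrary $n$-dependent measures: convergence in law to the Bessel or the sine process implies convergence for microscopic deformations of polynomial growth. Polynomial growth is the optimal condition.

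The transition to the Bessel kernel is determined for all real $\alpha$. In the range not covered before, finitely many eigenvalues are trapped at the edge, and we find their law. For analytic weights we also determine the exact order of the error.

\medskip
\noindent{\it Keywords:} unitary ensemble; hard edge; universality; Painlev\'e kernel; de Branges space; regular variation

\section{Introduction and statement of results}

Universality asserts that the eigenvalues of a large random matrix, seen on the scale of their spacing, depend very little on the model. For unitary ensembles this is a question about orthogonal polynomials. Let $\mu$ be a positive measure on $\R$. Unless stated otherwise, measures defining an ensemble have infinite support and finite moments. We write $\X_n(\mu)$ for the point process with joint law
\begin{equation}\label{law}
\frac1{Z_n}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^n d\mu(x_j).
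\end{equation}
It is determinantal with respect to $\mu$, with kernel
\[
k_n^\mu(z,w)=\sum_{j=0}^{n-1}p_j(z)\overline{p_j(w)},
\]
where $p_j$ are the orthonormal polynomials. This is the reproducing kernel of the space $\PP_n\subset L^2(\mu)$ of polynomials of degree less than $n$. If $d\mu=w\,dx$, we put $K_n(x,y)=\sqrt{w(x)w(y)}\,k_n^\mu(x,y)$.

The usual limit in the bulk is the sine kernel. At a hard edge it is the Bessel kernel
\[
\mathbb J_\beta(x,y)=\frac14\int_0^1J_\beta(\sqrt{\theta x})J_\beta(\sqrt{\theta y})\,d\theta,\qquad\beta>-1 .
\]
Kuijlaars and Vanlessen \cite{KV} proved hard edge universality for analytic modifications of Jacobi weights, and Lubinsky \cite{L1} for regular measures satisfying a continuity condition at the edge. Eichinger, Luki\'c and Woracek \cite{ELW} settled the case of a fixed measure: the kernels have a Bessel limit, with regularly varying scaling, exactly when the mass near the edge is regularly varying.

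Other kernels appear when a singularity of the weight lies within a microscopic distance of the edge. Xu and Zhao \cite{XZ} studied
\begin{equation}\label{weight}
w(x)=(1-x^2)^\beta(t^2-x^2)^\alpha h(x),\qquad -1<x<1,\quad t>1,\quad\beta>-1,\quad\alpha\in\R,
\end{equation}
with $h$ positive and analytic on $[-1,1]$. If $s=4n\ln(t+\sqrt{t^2-1})$ has a finite positive limit, their main theorem gives
\begin{equation}\label{XZlimit}
\frac{s^2}{8n^2}K_n\Big(1-\frac{s^2u}{8n^2},1-\frac{s^2v}{8n^2}\Big)-K_\Psi(-u,-v;s)\longrightarrow0,
\end{equation}
where
\[
K_\Psi(-u,-v;s)=\frac{\psi_1(-u,s)\psi_2(-v,s)-\psi_1(-v,s)\psi_2(-u,s)}{2\pi i(u-v)}
\]
and $\psi_1,\psi_2$ solve a Lax pair related to Painlev\'e III. They obtain $\mathbb J_\beta$ as $s\to\infty$. They obtain $\mathbb J_{\alpha+\beta}$ as $s\to0$, provided that $\alpha+\beta>-1$.

Related limits are known for a pole in the potential \cite{XDZ}, and for conditional thinning of Laguerre-type ensembles in recent work of Molag, Silva and Zhang \cite{MSZ}. All these proofs use Riemann--Hilbert analysis and analytic data. The theory of \cite{ELW} does not apply as it stands, because the measure depends on $n$ and the limiting kernels are not homogeneous. Claeys and Silva \cite{CS} gave soft conditions under which conditional thinning commutes with the large-$n$ limit. There the limit process is reweighted by a product $\prod_j\sigma(x_j)$. For the factor $\sigma(x)=(1+x/\lambda)^\alpha$ that arises from \eqref{weight}, this product diverges.

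In the present paper we remove all regularity assumptions from \eqref{XZlimit} and treat the whole range of parameters. The use of de Branges spaces in universality problems goes back to Lubinsky \cite{L2} and is central to \cite{ELW}.

\subsection{The limiting kernels}

We treat the hard edge and the bulk together. Put
\[
\Sigma=[0,\infty),\ \ \omega(z)=|\Im\sqrt z|\quad\text{(hard edge)},\qquad\text{or}\qquad
\Sigma=\R,\ \ \omega(z)=\pi|\Im z|\quad\text{(bulk)}.
\]
Let $\mathcal E$ be the class of entire functions with $|f(z)|\le C(1+|z|)^Ne^{\omega(z)}$ for some $C,N$. A locally integrable function $W\ge0$, vanishing off $\Sigma$, is called \emph{admissible} if $W(x)\asymp|x|^a$ as $|x|\to\infty$ in $\Sigma$, for some real $a$. Define
\[
B_W=\mathcal E\cap L^2(W\,dx).
\]
By Lemma \ref{lem:space} below, $B_W$ is a Hilbert space with a reproducing kernel $k_W$. Let $\X_W$ be the determinantal process with the projection kernel $\mathbb K_W(x,y)=\sqrt{W(x)W(y)}\,k_W(x,y)$; see \cite{So} for its existence.

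In the bulk, $W=1$ gives the sine process. At the hard edge, $W=x^\beta$ gives $\mathbb K_W=\mathbb J_\beta$, and we then write $k_{(\beta)}$ and $\X_{(\beta)}$. The weights relevant to \eqref{weight} are
\[
W_\lambda(x)=x^\beta(1+x/\lambda)^\alpha,\qquad0<\lambda\le\infty .
\]
Comparing Corollary \ref{cor} with Theorem \ref{thm:rate} below gives
\begin{equation}\label{ident}
K_\Psi(-u,-v;s)=\frac{s^2}4\,\mathbb K_{W_\lambda}\Big(\frac{s^2u}4,\frac{s^2v}4\Big),\qquad\lambda=\frac{s^2}{16}.
\end{equation}
Thus $\X_{W_\lambda}$ is the Painlev\'e process of \cite{XZ} when $\lambda<\infty$, and the Bessel process when $\lambda=\infty$.

\subsection{Main results}

The symbol $\Rightarrow$ denotes convergence in law of point processes on $\R$, in the vague topology.

\medskip\noindent{\bf Transfer of universality}\medskip

In the first theorem the measures $\mu_n$ are written in the microscopic variable, and are otherwise arbitrary.

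\begin{thm}\label{thm:transfer}
Let $W$ and $V=\sigma W$ be admissible weights on the same $\Sigma$. Suppose that $\X_n(\mu_n)\Rightarrow\X_W$, and let $\rho_n$ and $\rho$ be the intensity measures of these processes. Let $\nu_n=\sigma_n\mu_n$, where $\sigma_n\ge0$ satisfies:
\begin{description}
\item[(H1)] $\sigma_n\rho_n\to\sigma\rho$ vaguely;
\item[(H2)] there are constants $C,R,m$ and polynomials $q_n\to1$ of degree at most $m$ such that
\[
\frac{|q_n(x)|^2}{C|x|^m}\le\sigma_n(x)\le\frac{C|x|^m}{|q_n(x)|^2}\qquad\text{for $\mu_n$-almost every $x$ with }|x|>R .
\]
\end{description}
Then $\X_{n+d}(\nu_n)\Rightarrow\X_V$ for every fixed integer $d$.
\end{thm}

Condition (H1) holds if $\sigma_n$ converges locally uniformly to a continuous $\sigma$. The polynomials $q_n$ allow for singularities at a macroscopic distance, and often one can take $q_n=1$. The power $|x|^m$ cannot be replaced by a function growing faster than every power; see Section \ref{sec:sharp}.

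Applying the theorem in both directions gives the following statement. For any measures $\mu_n$ on $[0,\infty)$, any $\alpha\in\R$, and any positive $\lambda_n\to\lambda\in(0,\infty]$,
\begin{equation}\label{equiv}
\X_n\big((x+\lambda_n)^\alpha\mu_n\big)\Rightarrow\X_{W_\lambda}\qquad\text{if and only if}\qquad\X_n(\mu_n)\Rightarrow\X_{(\beta)} .
\end{equation}
So Painlev\'e universality is equivalent to Bessel universality. The multipliers $e^{-c/x}$ of \cite{XDZ} and the thinning profiles of \cite{MSZ} also satisfy (H1) and (H2). The corresponding limit processes therefore arise from every ensemble with a Bessel hard edge.

\medskip\noindent{\bf The Painlev\'e limit for a fixed measure}\medskip

Let $\mu$ be a measure on $[-1,1]$, and put $F(\varepsilon)=\mu([1-\varepsilon,1])$. Given $r_n\to\infty$ and $\beta>-1$, consider the condition
\begin{equation}\label{RV}
\lim_{\varepsilon\to0^+}\frac{F(\theta\varepsilon)}{F(\varepsilon)}=\theta^{\beta+1}\ \text{ for all }\theta>0,\qquad
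\lim_{n\to\infty}k_n^\mu(1,1)\,F(1/r_n)=\frac1{4^{\beta+1}\Gamma(\beta+2)^2}.
\end{equation}
The first part says that $F$ is regularly varying. The second part only fixes the scale: if the first holds, such a sequence $r_n$ exists and is unique up to a factor $1+o(1)$. In the next two theorems $t_n>1$, $\alpha\in\R$, and $\{x_j\}=\X_n\big((t_n^2-x^2)^\alpha\mu\big)$.

\begin{thm}\label{thm:iff}
Suppose that $r_n\to\infty$ and $r_n(t_n-1)\to\lambda\in(0,\infty]$. Then $\{r_n(1-x_j)\}\Rightarrow\X_{W_\lambda}$ if and only if \eqref{RV} holds.
\end{thm}

No global assumption on $\mu$ is made, and $\mu$ may be purely singular.

\medskip\noindent{\bf Transition to the Bessel kernel for all $\alpha$}\medskip

Let $\ell$ be the least integer $\ell\ge0$ with $\alpha+\beta+2\ell>-1$. Put $\ell'=\ell-1$ if $\alpha+\beta\in\{-1,-3,\dots\}$, and $\ell'=\ell$ otherwise.

\begin{thm}\label{thm:trap}
Suppose that \eqref{RV} holds and $r_n(t_n-1)\to0$. Then, jointly and with independent limits,
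\[
\{r_n(1-x_j)\}\Rightarrow\ell\,\delta_0+\X_{(\alpha+\beta+2\ell)},\qquad
\Big\{\frac{1-x_j}{t_n-1}\Big\}\Rightarrow\X_{\ell'}\big(y^\beta(1+y)^\alpha1_{y>0}\,dy\big).
\]
\end{thm}

Thus exactly $\ell$ eigenvalues are trapped at the edge, and each raises the order of the Bessel kernel by two. The last weight has enough finite moments for \eqref{law} to make sense with $\ell'$ points, and $\X_0$ is the empty process. If $\ell'=\ell-1$, one trapped eigenvalue lies between the two scales. The same integer $\ell$, and a similar finite-rank decomposition, occur in Bufetov's construction of the infinite Bessel process \cite{Bu}.

For the weight \eqref{weight} we obtain convergence of the kernel itself, on the explicit scale, in every regime.

\begin{cor}\label{cor}
In \eqref{weight}, assume only that $h>0$ almost everywhere, that $(1-x^2)^\beta h$ is integrable, and that $h$ has a finite positive limit at $1$. If $2n^2(t_n-1)\to\lambda\in[0,\infty]$, then uniformly for $u,v$ in compact subsets of $(0,\infty)$,
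\[
\frac1{2n^2}K_n\Big(1-\frac u{2n^2},1-\frac v{2n^2}\Big)\longrightarrow
\begin{cases}\mathbb J_{\alpha+\beta+2\ell}(u,v),&\lambda=0,\\ \mathbb K_{W_\lambda}(u,v),&0<\lambda<\infty,\\ \mathbb J_\beta(u,v),&\lambda=\infty.\end{cases}
\]
\end{cor}

\medskip\noindent{\bf The error term}\medskip

The results above carry no rate of convergence. For analytic $h$, the error in \eqref{XZlimit} is stated in \cite{XZ} to be $O(n^{-2})$. This is not correct in general, but it becomes correct after a shift of $n$.

\begin{thm}\label{thm:rate}
Let $h$ in \eqref{weight} be positive and analytic on $[-1,1]$. Put $t=\cosh\tau$, $s=4n\tau$, and
\[
\kappa=\alpha+\beta+\frac1{2\pi}\int_{-1}^1\frac{\ln h(1)-\ln h(x)}{(1-x)\sqrt{1-x^2}}\,dx .
\]
Then, uniformly for $u,v,s$ in compact subsets of $(0,\infty)$,
\begin{align}
2\tau^2K_n(1-2\tau^2u,1-2\tau^2v)
&=K_\Psi(-u,-v;s)-\frac{\kappa s}{4\pi n}\psi_2(-u,s)\psi_2(-v,s)+O(n^{-2})\label{rate1}\\
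&=K_\Psi\big(-u,-v;4(n+\kappa)\tau\big)+O(n^{-2}).\label{rate2}
\end{align}
In particular, the error in \eqref{XZlimit} has exact order $1/n$ unless $\kappa=0$.
\end{thm}

Shifts of this kind are known for the classical Jacobi ensemble; see \cite{FL,FRS}.

Section \ref{sec:spaces} contains the basic facts about $B_W$. In Section \ref{sec:law} we show that convergence in law forces convergence of the kernels at complex points. Theorems \ref{thm:transfer} and \ref{thm:iff} are proved in Sections \ref{sec:transfer} and \ref{sec:iff}, and Theorem \ref{thm:trap} and Corollary \ref{cor} in Section \ref{sec:trap}. Section \ref{sec:rate} proves Theorem \ref{thm:rate}; only that section uses the Riemann--Hilbert analysis of \cite{XZ}.

\section{The limiting spaces}\label{sec:spaces}

Let $\mathcal S$ consist of those $f\in\mathcal E$ that decay on $\Sigma$ faster than every power. Both $\mathcal E$ and $\mathcal S$ are closed under multiplication by polynomials and under dividing out zeros. Also, $\mathcal S\subset B_W$ for every admissible $W$.

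\begin{lem}\label{lem:space}
Let $W$ be admissible. Then $B_W$ is a Hilbert space on which point evaluations are locally uniformly bounded, and $\mathcal S$ is dense in $B_W$. Functions in $\mathcal S$ take arbitrary values on any finite set.
\end{lem}

\begin{proof}
The substitution $f(z)\mapsto f(\pi^2z^2)$ identifies the hard edge classes with the even functions in the bulk classes. The weight becomes $\pi^2|x|W(\pi^2x^2)$, which is admissible. So we work in the bulk, noting that the approximation below preserves evenness.

Let $\vartheta\in\mathcal S$ be the Fourier transform of an even smooth function supported in $[-\pi,\pi]$, with $\vartheta(0)=1$. Polynomial multiples of $\vartheta(\varepsilon z)$, with $\varepsilon$ small, take arbitrary values on a given finite set.

Fix $M\ge1$ with $2M\ge-a$, and put $Q(z)=\prod_{j=1}^M(z-ij)$. Choose $e_j\in\mathcal S$ with $e_j(il)=\delta_{jl}$ for $1\le j,l\le M$. Every $f\in B_W$ can be written as
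\[
f=\sum_jf(ij)e_j+Qg,\qquad g\in\mathcal E .
\]
For a large fixed $R$ we have $|Q|^{-2}\le CW$ on $|x|>R$, and so
\[
\int_{|x|>R}|g|^2dx\le C\Big(\|f\|_W+\sum_j|f(ij)|\Big)^2 .
\]
Thus $g$ lies in the Paley--Wiener space of type $\pi$. On that space, restriction to $[-R,R]$ is a compact operator. Its norm is less than one, since no nonzero element vanishes on $|x|>R$. Hence $\int_\R|g|^2\le C\int_{|x|>R}|g|^2$. It follows that, with $C,N$ independent of $f$,
\begin{equation}\label{pointbound}
|f(z)|\le C\Big(\|f\|_W+\sum_j|f(ij)|\Big)(1+|z|)^Ne^{\pi|\Im z|}.
\end{equation}

Suppose that $\|f_k\|_W\to0$ while $\sum_j|f_k(ij)|=1$. By \eqref{pointbound}, Montel's theorem and Fatou's lemma, we would get a nonzero entire function vanishing almost everywhere on $|x|>R$. This is impossible, so the sum in \eqref{pointbound} can be dropped. Boundedness of evaluations follows, and so does completeness.

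Finally, for $f\in B_W$ and $\frac12<\theta<1$, put $f_\theta(z)=f(\theta z)\vartheta((1-\theta)z)$. Then $f_\theta\in\mathcal S$, and $f_\theta\to f$ locally uniformly as $\theta\to1$. For large $T$, admissibility gives
\[
\int_{|x|>T}|f_\theta|^2W\le C\int_{|x|>T/2}|f|^2W ,
\]
with $C$ independent of $\theta$ and $T$. Hence $f_\theta\to f$ in $B_W$.
\end{proof}

For $W=x^\beta$, the identity $\mathbb K_W=\mathbb J_\beta$ is the classical Paley--Wiener theorem for the Hankel transform. Indeed, by unitarity of that transform, $(xy)^{-\beta/2}\mathbb J_\beta(x,y)$ reproduces the closed subspace of those $f\in B_W$ for which $\zeta^\beta f(\zeta^2)$ has its transform supported in $[0,1]$. This subspace contains $\mathcal S$, as one sees by writing $2J_\beta=H^{(1)}_\beta+H^{(2)}_\beta$ and closing the contour in the upper half plane. So it equals $B_W$. In particular,
\begin{equation}\label{besselzero}
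k_{(\beta)}(0,0)=\frac{\beta+1}{4^{\beta+1}\Gamma(\beta+2)^2},\qquad
\frac{k_{(\beta)}(x,0)}{k_{(\beta)}(0,0)}=\prod_{j\ge1}\Big(1-\frac x{y_j}\Big),
\end{equation}
where $1<y_1<y_2<\cdots$ are the squares of the positive zeros of $J_{\beta+1}$.

Write $f^\#(z)=\overline{f(\bar z)}$, and let $\HH$ be the closed upper half plane. In each of the spaces $B_W$ and $\PP_N\subset L^2(\mu)$, the map $f\mapsto f^\#$ is isometric. So is multiplication by $(z-\bar w)/(z-w)$, on the functions vanishing at a non-real point $w$. By de Branges' theorem \cite[Theorem 23]{dB}, the reproducing kernel of such a space has the form
\begin{equation}\label{dB}
k(z,w)=E(z)\overline{E(w)}\;\frac{1-\Theta(z)\overline{\Theta(w)}}{2\pi i(\bar w-z)},\qquad\Theta=\frac{E^\#}E,
\end{equation}
where $E$ is entire and $|E^\#|<|E|$ in the open upper half plane. Since $k(x,x)>0$ on $\R$, the function $E$ has no zeros in $\HH$.

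Replacing $E$ by $c_1E+c_2E^\#$ with $|c_1|^2-|c_2|^2=1$ does not change $k$. We use this freedom to \emph{normalize $\Theta(i)=0$}. Then $E$ is a constant multiple of $(z+i)k(z,i)$. On $\R$ we write $\Theta=e^{2i\phi}$, so that
\begin{equation}\label{phase}
k(x,y)=|E(x)E(y)|\,\frac{\sin(\phi(x)-\phi(y))}{\pi(x-y)},\qquad k(x,x)=\frac1\pi\phi'(x)|E(x)|^2 .
\end{equation}

\section{Convergence in law and convergence of kernels}\label{sec:law}

Let $k_n=k^{\mu_n}_{N_n}$, where $N_n$ are positive integers. A \emph{gauge} is a sequence of functions $g_n$, holomorphic and zero-free near $\HH$. We consider the condition
\begin{equation}\label{gauge}
\begin{aligned}
\hat k_n(z,w)&:=g_n(z)k_n(z,w)\overline{g_n(w)}\to k_W(z,w)&&\text{locally uniformly on }\HH^2,\\
\hat\mu_n&:=|g_n|^{-2}\mu_n\to W\,dx&&\text{vaguely on }\R .
\end{aligned}
\end{equation}

\begin{pro}\label{pro:law}
Let $W$ be admissible. Then $\X_{N_n}(\mu_n)\Rightarrow\X_W$ if and only if \eqref{gauge} holds for some gauge. In that case the $j$-th positive zero of $k_n(\cdot,0)$ converges to the $j$-th positive zero of $k_W(\cdot,0)$, whenever the latter exists.
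\end{pro}

\begin{proof}
The correlation measures do not depend on the gauge, so they converge vaguely under \eqref{gauge}. By Hadamard's inequality, the $l$-th correlation measure is at most $\rho_n^{\otimes l}$, where $\rho_n$ is the intensity. Hence the Fredholm series for the Laplace functionals converge, and $\X_{N_n}(\mu_n)\Rightarrow\X_W$.

Conversely, assume convergence in law. The number of points in a compact interval has variance at most its mean. Tightness therefore bounds the means, and Hadamard's inequality then bounds all moments. Consequently the first two correlation measures converge vaguely:
\begin{equation}\label{twopoint}
\rho_n\to\rho,\qquad k_n(x,y)^2\,d\mu_n(x)\,d\mu_n(y)\to\mathbb K_W(x,y)^2\,dx\,dy .
\end{equation}

Let $E_n,\Theta_n,\phi_n$ and $E_*,\Theta_*,\phi_*$ be associated with $k_n$ and $k_W$ by \eqref{dB}. Put $\eta_n=|E_n|^2\mu_n$ and $\eta_*=|E_*|^2W\,dx$. Since $E_n$ is a polynomial, $\Theta_n$ is a finite Blaschke product. For each of its zeros $z_j$, the identity $\|k_n(\cdot,z_j)\|^2=k_n(z_j,z_j)$ reads
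\begin{equation}\label{unit}
\frac1\pi\int\frac{\Im z_j}{|x-z_j|^2}\,d\eta_n(x)=1 .
\end{equation}
Moreover,
\begin{equation}\label{intensity}
\rho_n=\frac1\pi\phi_n'\eta_n,\qquad\phi_n'(x)=\sum_j\frac{\Im z_j}{|x-z_j|^2}.
\end{equation}
One of the zeros is $i$. Hence $\int(1+x^2)^{-1}d\eta_n=\pi$ and $\phi_n'(x)\ge(1+x^2)^{-1}$.

\emph{Step 1: the zeros stay away from the real line.}
Suppose that, along a subsequence, a zero $z_j$ of $\Theta_n$ tends to $x_0\in\R$. The probability measure in \eqref{unit} is dominated by $\rho_n$. Its mass outside any fixed neighborhood of $x_0$ is $O(\Im z_j)$, because $\int(1+x^2)^{-1}d\eta_n=\pi$. So $\rho$ has an atom at $x_0$, which is false. Hence, for each compact interval $I$, all zeros of all $\Theta_n$ lie at distance at least some $\delta_I>0$ from $I$.

\emph{Step 2: compactness.}
Take $I$ large enough to contain an interval on which $W>0$. By \eqref{phase} and \eqref{twopoint},
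\[
\liminf_n\frac{\eta_n(I)^2}{\pi^2}\ge\iint_{I\times I}(x-y)^2\,\mathbb K_W(x,y)^2\,dx\,dy>0 .
\]
If $x\in I$ and ${\rm dist}(z,I)\le\delta_I/2$, then both $|z-z_j|$ and $|z-\bar z_j|$ are at least $c_I|x-z_j|$, with $c_I>0$. By \eqref{intensity}, for large $n$,
\[
\Big|\frac{\Theta_n'(z)}{\Theta_n(z)}\Big|=\Big|\sum_j\frac{2\Im z_j}{(z-z_j)(z-\bar z_j)}\Big|
\le C\min_I\phi_n'\le\frac{C\pi\rho_n(I)}{\eta_n(I)}=O(1).
\]
Also $|\Theta_n|\le1$ on $\HH$. Thus $\Theta_n$ is a normal family in a neighborhood of $\HH$. Every subsequence has a further subsequence along which $\Theta_n\to\Theta$ there and $\eta_n\to\eta$ vaguely. On $\R$ we have $\Theta=e^{2i\phi}$, with $\phi$ real analytic and $\phi'>0$.

\emph{Step 3: identification of the limit.}
The first relation in \eqref{twopoint} gives $\phi'\eta=\phi_*'\eta_*$. The second then gives
\[
\frac{\sin^2(\phi(x)-\phi(y))}{\phi'(x)\phi'(y)}=\frac{\sin^2(\phi_*(x)-\phi_*(y))}{\phi_*'(x)\phi_*'(y)} .
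\]
This holds $\eta_*\otimes\eta_*$-almost everywhere, and hence everywhere by analyticity. Equivalently,
\[
\frac{\Theta'(x)\Theta'(y)}{(\Theta(x)-\Theta(y))^2}=\frac{\Theta_*'(x)\Theta_*'(y)}{(\Theta_*(x)-\Theta_*(y))^2}.
\]
Fixing $y$ and integrating in $x$ shows that $\Theta$ is a M\"obius transform of $\Theta_*$. The M\"obius map preserves the unit circle. It fixes $0$, because $\Theta(i)=\Theta_*(i)=0$. So it is a rotation. Therefore $\phi'=\phi_*'$ and $\eta=\eta_*$.

It follows that, along the full sequence, $\eta_n\to\eta_*$ and $\Theta_n(z)\overline{\Theta_n(w)}\to\Theta_*(z)\overline{\Theta_*(w)}$ near $\HH^2$. The numerators in \eqref{dB} are holomorphic in $(z,\bar w)$ and vanish when $z=\bar w$, so the quotients converge as well. This proves \eqref{gauge} with $g_n=E_*/E_n$.

Finally, $\phi_n-\phi_n(0)\to\phi_*-\phi_*(0)$ locally uniformly, and all these functions are strictly increasing. By \eqref{phase}, this gives the assertion about zeros.
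\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}\label{sec:transfer}

\subsection{Transfer of the kernel limit}

Under \eqref{gauge} we have $\rho_n=\hat k_n(x,x)\hat\mu_n$, and $\hat k_n(x,x)$ converges locally uniformly to a positive continuous function. So (H1) is equivalent to $\sigma_n\hat\mu_n\to V\,dx$. In view of Proposition \ref{pro:law}, Theorem \ref{thm:transfer} follows from the next statement.

\begin{pro}\label{pro:transfer}
Let $W$ and $V$ be admissible on the same $\Sigma$. Suppose that \eqref{gauge} holds with $N_n=n$, that $\hat\nu_n:=\sigma_n\hat\mu_n\to V\,dx$ vaguely, and that {\rm(H2)} holds. Then, for each fixed integer $d$, and with the same gauge,
\[
g_n(z)\,k_{n+d}^{\nu_n}(z,w)\,\overline{g_n(w)}\to k_V(z,w)\qquad\text{locally uniformly on }\HH^2 .
\]
\end{pro}

\begin{proof}
We follow the two-sided scheme familiar from variational convergence. Throughout, convergence of functions is locally uniform on $\HH$. The space $H_n=g_n\PP_n\subset L^2(\hat\mu_n)$ has reproducing kernel $\hat k_n$. We first record two facts.

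(A) \emph{A norm-bounded sequence $u_n\in H_n$ has a subsequence converging to an element of $B_W$.}
Indeed, \eqref{gauge} makes the sequence locally bounded and equicontinuous. Any limit $u$ satisfies
\[
\Big|\sum_j\bar c_ju(z_j)\Big|\le C\Big\|\sum_jc_jk_W(\cdot,z_j)\Big\|_W
\]
for all finite sums with $z_j\in\HH$. By the Riesz theorem, $u$ is the restriction of an element of $B_W$.

(B) \emph{For $u\in B_W$ there are $u_n\in H_n$ with $u_n\to u$ and $\|u_n\|_{\hat\mu_n}\to\|u\|_W$.}
If $u$ is a finite combination of the $k_W(\cdot,w)$ with $w\in\HH$, take the same combination of the $\hat k_n(\cdot,w)$. Such $u$ are dense, and a diagonal argument gives the general case. Since $\hat\mu_n\to W\,dx$, any such sequence also satisfies
\begin{equation}\label{tight}
\lim_{T\to\infty}\limsup_n\int_{|x|>T}|u_n|^2\,d\hat\mu_n=0 .
\end{equation}

We may assume that $R\ge1$ and that $m$ is a positive integer. Put $M=m+|d|$ and $Q(z)=\prod_{j=1}^M(z-ij)$. The matrix $(k_W(ij,il))_{j,l\le M}$ is invertible by Lemma \ref{lem:space}. Hence, for large $n$, the span of the $\hat k_n(\cdot,il)$ contains functions $e_{n,j}$ with $e_{n,j}(il)=\delta_{jl}$. They have bounded norms and converge to some $e_j\in B_W$.

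\emph{Step 1: for $f\in\mathcal S$ there are $f_n\in g_n\PP_{n+d}$ with $f_n\to f$ and $\|f_n\|_{\hat\nu_n}\to\|f\|_V$.}
Apply (B) to $u=Qf$. Since $u_n(ij)\to0$, we may subtract $\sum_ju_n(ij)e_{n,j}$ and assume that $u_n(ij)=0$. Put
\[
f_n=q_nu_n/Q\in g_n\PP_{n-M+m}\subset g_n\PP_{n+d}.
\]
Then $f_n\to f$; near the points $ij$ this follows from the maximum principle. The upper bound in (H2) gives $|f_n|^2\sigma_n\le C|u_n|^2$ for $|x|>R$. So \eqref{tight} and $\hat\nu_n\to V\,dx$ give the convergence of norms.

\emph{Step 2: if $f_n\in g_n\PP_{n+d}$ and $\|f_n\|_{\hat\nu_n}\le1$, then a subsequence converges to some $f\in B_V$ with $\|f\|_V\le1$.}
Define $u_n$ by
\begin{equation}\label{division}
q_nf_n=Qu_n+\sum_jq_n(ij)f_n(ij)\,e_{n,j}.
\end{equation}
Counting degrees shows that $u_n\in H_n$. The lower bound in (H2) gives
\begin{equation}\label{outer}
\int_{|x|>R}|u_n|^2\,d\hat\mu_n\le C\Big(\|f_n\|^2_{\hat\nu_n}+\sum_j|f_n(ij)|^2\Big).
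\end{equation}
Put $A_n=\|u_n\|_{\hat\mu_n}+\sum_j|f_n(ij)|$.

Suppose first that $A_n$ is bounded along a subsequence. By (A) and \eqref{division}, along a further subsequence $u_n\to u\in B_W$ and
\[
f_n\to f=Qu+\sum_jf(ij)e_j\in\mathcal E .
\]
Vague convergence gives $\|f\|_V\le\liminf\|f_n\|_{\hat\nu_n}$, as required.

Suppose now that $A_n\to\infty$, and apply the same argument to $f_n/A_n$. The limit has $V$-norm zero, so it vanishes identically. Hence $f_n(ij)/A_n\to0$ and $u_n/A_n\to0$ along a subsequence. Then $\int|u_n/A_n|^2d\hat\mu_n\to0$: on $|x|\le R$ by uniform convergence, and on $|x|>R$ by \eqref{outer}. This contradicts the definition of $A_n$.

\emph{Step 3: the kernels.}
Let $w_n\to w$ in $\HH$, and let $\varkappa_n$ be the reproducing kernel of $g_n\PP_{n+d}\subset L^2(\hat\nu_n)$ at $w_n$. Then
\[
\varkappa_n(w_n)=\|\varkappa_n\|_{\hat\nu_n}^2=\max\{|f(w_n)|^2:\ f\in g_n\PP_{n+d},\ \|f\|_{\hat\nu_n}\le1\}.
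\]
Step 2 gives $\limsup\varkappa_n(w_n)\le k_V(w,w)$. Step 1 and the density of $\mathcal S$ in $B_V$ give $\liminf\varkappa_n(w_n)\ge k_V(w,w)$.

By Step 2, every subsequence of $\varkappa_n$ has a limit point $\varkappa\in B_V$. It satisfies $\varkappa(w)=k_V(w,w)\ge\|\varkappa\|_V^2$. The equality case of the Cauchy--Schwarz inequality forces $\varkappa=k_V(\cdot,w)$. As the sequence $w_n\to w$ was arbitrary, the convergence is locally uniform in both variables.
\end{proof}

\subsection{Polynomial growth is optimal}\label{sec:sharp}

Let $\Omega\ge1$ satisfy $\ln\Omega(x)/\ln x\to\infty$ as $x\to\infty$. We construct $\mu_n$ and $\sigma_n$ with $1/\Omega\le\sigma_n\le1$ and $\sigma_n\to1$ locally uniformly, such that $\X_n(\mu_n)$ and $\X_n(\sigma_n\mu_n)$ have different limits.

Let $N=\lceil n/2\rceil$, $p=n-N$, and $\mu_n^0=x^\beta1_{[0,4N^2]}\,dx$. By the hard edge limit of the Jacobi ensemble, $\X_N(\mu_n^0)\Rightarrow\X_{(\beta)}$, while $\X_n(\mu_n^0)$ converges to $\X_{(\beta)}$ dilated by the factor $\frac14$. Put
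\[
\mu_n=\mu_n^0+\sum_{j=1}^p\delta_{jT},
\]
and let $\sigma_n=1/\Omega$ at the atoms and $\sigma_n=1$ elsewhere.

Fix $n$ and let $T\to\infty$. In \eqref{law} for $\mu_n$, the configurations occupying $l$ atoms have total weight $\asymp T^{l(2n-l-1)}$. The exponent is strictly increasing for $0\le l\le p$. So all atoms are occupied with probability tending to one, and the other points converge in total variation to $\X_N(\mu_n^0)$. For $\sigma_n\mu_n$, the factors $1/\Omega(jT)$ dominate every power of $T$. So no atom is occupied, and the limit is $\X_n(\mu_n^0)$. It remains to choose $T=T_n$ large enough.

\section{Proof of Theorem \ref{thm:iff}}\label{sec:iff}

\subsection{Reduction to the unperturbed ensemble}

Let $\mu_n$ be the image of $\mu$ under $\xi=r_n(1-x)$, and put $\lambda_n=r_n(t_n-1)$. Then
\[
(t_n^2-x^2)^\alpha=(t_n^2-1)^\alpha(1+\xi/\lambda_n)^\alpha v_n(\xi),\qquad
v_n(\xi)=\Big(1-\frac\xi{r_n(t_n+1)}\Big)^\alpha .
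\]
We have $v_n\to1$ locally uniformly. If $m\ge|\alpha|$ is an integer and $q_n=(1-\xi/(2r_n))^m$, then
\begin{equation}\label{vn}
q_n^2\le v_n\le q_n^{-2}\qquad\text{on }[0,2r_n].
\end{equation}
Since $\lambda_n$ is bounded below, both $\sigma_n=(1+\xi/\lambda_n)^\alpha v_n$ and $1/\sigma_n$ satisfy (H2), and they converge locally uniformly on $[0,\infty)$. By Theorem \ref{thm:transfer}, applied in both directions, it remains to prove that
\[
\X_n(\mu_n)\Rightarrow\X_{(\beta)}\qquad\text{if and only if \eqref{RV} holds.}
\]

\begin{rmk}
The same argument applies at a point $x_0\in(-1,1)$. For all $t>1$ and $|x|\le1$,
\[
1-x^2\le\frac{t^2-x^2}{t^2-x_0^2}\le\frac1{1-x_0^2},
\]
so (H2) holds with $q_n$ a power of $(1-x^2)/(1-x_0^2)$. Hence, for any $\alpha$ and any $t_n>1$, the perturbed ensemble has the sine limit at $x_0$ if and only if the unperturbed one does, on the same scale.
\end{rmk}

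\subsection{Sufficiency}\label{sec:suff}

We use the one-sided case of \cite[Theorem 1.6]{ELW}. In our notation it states that \eqref{RV} implies
\begin{equation}\label{ELWlimit}
\frac{k_n^\mu(1-z/r_n,1-w/r_n)}{k_n^\mu(1,1)}\to\frac{k_{(\beta)}(z,w)}{k_{(\beta)}(0,0)}\qquad\text{locally uniformly on }\mathbb C^2 .
\end{equation}
The scale used in \cite{ELW} is asymptotic to $r_n/(4\Gamma(\beta+2)^{2/(\beta+1)})$.

Take the constant gauge $g_n^2=k_{(\beta)}(0,0)/k_n^\mu(1,1)$. By \eqref{RV} and \eqref{besselzero},
\[
\hat\mu_n([0,\xi])=g_n^{-2}F(\xi/r_n)\to\frac{\xi^{\beta+1}}{\beta+1}.
\]
So \eqref{gauge} holds with $W=\xi^\beta$, and $\X_n(\mu_n)\Rightarrow\X_{(\beta)}$.

\subsection{Necessity}

Suppose that $\X_n(\mu_n)\Rightarrow\X_{(\beta)}$, and write $k_n=k_n^{\mu_n}$. Proposition \ref{pro:law} gives \eqref{gauge} in some gauge. The main point is to show that, for a fixed $\mu$, this gauge has asymptotically constant modulus near the origin.

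The polynomial
\[
P_n(\xi)=\frac{k_n(\xi,0)}{k_n(0,0)}=\prod_{j=1}^{n-1}\Big(1-\frac\xi{y_{n,j}}\Big),\qquad0<y_{n,1}<y_{n,2}<\cdots,
\]
is orthogonal with respect to $\xi\,d\mu_n$. By Proposition \ref{pro:law}, $y_{n,j}\to y_j$ for each $j$.

The numbers $1-y_{n,j}/r_n$ are the zeros of the orthogonal polynomial of degree $n-1$ for the fixed measure $(1-x)\,d\mu$. By interlacing, $y_{n,1}/r_n<y_{n+1,2}/r_{n+1}$. Hence there is $\Lambda>1$ with
\begin{equation}\label{ratio}
r_{n+1}\le\Lambda r_n\qquad\text{for all }n .
\end{equation}

Let $P$ be the infinite product in \eqref{besselzero}; it is positive on $[0,1]$. The measure $k_n(0,0)P_n^2\mu_n$ does not depend on the gauge, so it converges to $k_{(\beta)}(0,0)P^2\xi^\beta d\xi$. Choose $j_n\to\infty$ so slowly that $\prod_{j\le j_n}(1-\xi/y_{n,j})\to P$ uniformly on $[0,1]$. Put
\[
G_n(\xi)=\prod_{j>j_n}\Big(1-\frac\xi{y_{n,j}}\Big),\qquad c_n=\sum_{j>j_n}\frac1{y_{n,j}}\ge0 .
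\]
Since $y_{n,j_n+1}\to\infty$, we have on $[0,1]$
\begin{equation}\label{Gn}
\eta_n:=k_n(0,0)G_n^2\mu_n\to k_{(\beta)}(0,0)\,\xi^\beta d\xi\ \text{ weakly},\qquad
-\frac{G_n'}{G_n}=c_n(1+o(1))\ \text{ uniformly}.
\end{equation}

We claim that $c_n\to0$. For large $n$, let $n'$ be the largest index below $n$ with $r_{n'}\le r_n/2$. Then $n'\to\infty$, and $\theta_n=r_n/r_{n'}\in[2,2\Lambda]$ by \eqref{ratio}.

On $I=[0,1/(2\Lambda)]$ we compare $\eta_{n'}$ with the measure $\eta_n^*(A)=\eta_n(\theta_nA)$. After normalization to mass one on $I$, both converge to the same multiple of $\xi^\beta d\xi$. Since $\mu_n(\theta_nA)=\mu_{n'}(A)$, the density $d\eta_n^*/d\eta_{n'}$ is a constant times $G_n(\theta_n\xi)^2/G_{n'}(\xi)^2$. Its logarithmic derivative is
\[
-2\theta_nc_n(1+o(1))+2c_{n'}(1+o(1)).
\]

Fix $\delta>0$, and suppose that $c_n\ge\delta$ and $c_{n'}\le\frac32c_n$ for infinitely many $n$. For large such $n$, the logarithmic derivative is at most $-\delta/2$. Consider the ratio of the mass of the last third of $I$ to the mass of the first third. For $\eta_n^*$ it is then at most $e^{-\delta/(12\Lambda)}$ times the ratio for $\eta_{n'}$. This is impossible, since the two ratios have the same positive limit.

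Therefore $c_n\le\max(\delta,\frac23c_{n'})$ for all large $n$. By induction $c_n$ is bounded, and then $\limsup c_n\le\delta$. This proves the claim.

Now $G_n\to1$ on $[0,1]$, and \eqref{Gn} becomes
\[
k_n^\mu(1,1)\,F(\xi/r_n)\to\frac{\xi^{\beta+1}}{4^{\beta+1}\Gamma(\beta+2)^2}\qquad\text{uniformly for }\xi\in[0,1].
\]
Taking $\xi=1$ gives the second part of \eqref{RV}. For small $\varepsilon$, let $n$ be the largest index with $\varepsilon r_n\le1$. Then $\varepsilon r_n\in[1/\Lambda,1]$ by \eqref{ratio}, and $n\to\infty$ as $\varepsilon\to0$. Hence $F(\theta\varepsilon)/F(\varepsilon)\to\theta^{\beta+1}$ for $0<\theta\le1$, and so for all $\theta>0$. This completes the proof of Theorem \ref{thm:iff}. \qed

\section{Transition to the Bessel kernel $\mathbb J_{\alpha+\beta+2\ell}$}\label{sec:trap}

We keep the notation of Section \ref{sec:iff}, now with $\lambda_n\to0$, and put $\gamma=\alpha+\beta$. Let $\hat\mu_n\to\xi^\beta d\xi$ be the constant multiple of $\mu_n$ from Section \ref{sec:suff}, and put
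\[
\nu_n=(\xi+\lambda_n)^\alpha v_n\,\hat\mu_n .
\]
Then $\{r_n(1-x_j)\}=\X_n(\nu_n)$, and $\nu_n\to\xi^\gamma d\xi$ vaguely on $(0,\infty)$. We shall use Potter's bound \cite[Theorem 1.5.6]{BGT}: for each $\epsilon>0$,
\begin{equation}\label{potter}
F(\theta x)\le2\max(\theta^{\beta+1+\epsilon},\theta^{\beta+1-\epsilon})\,F(x)\qquad\text{when $x$ and $\theta x$ are small enough.}
\end{equation}

\subsection{Splitting off the trapped eigenvalues}

By \eqref{potter}, $\hat\mu_n([0,\xi])\le C\xi^{\beta+1-\epsilon}$ for $0\le\xi\le1$ and large $n$. If $\alpha\le0$, we use $(\xi+\lambda_n)^\alpha\le\xi^\alpha$ and sum over dyadic intervals. For small $\epsilon$ this gives
\[
\int_{[0,\delta]}\xi^{2\ell}\,d\nu_n\le C\delta^{\gamma+2\ell+1-\epsilon}.
\]
If $\alpha>0$, the same integral is at most $C\delta^{\beta+1-\epsilon}$. In both cases $\xi^{2\ell}\nu_n\to\xi^{\gamma+2\ell}d\xi$ vaguely on $\R$. Condition (H2) follows from \eqref{vn}. So Proposition \ref{pro:transfer}, with $d=-\ell$, gives
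\begin{equation}\label{regular}
\tilde k_n:=k_{n-\ell}^{\xi^{2\ell}\nu_n}\to k_{(\gamma+2\ell)}\qquad\text{locally uniformly.}
\end{equation}

In $L^2(\nu_n)$, let $\mathsf K_n$ and $\mathsf L_n$ be the orthogonal projections onto $\PP_n$ and $\xi^\ell\PP_{n-\ell}$. Then $\mathsf T_n=\mathsf K_n-\mathsf L_n$ is a projection of rank $\ell$. By \eqref{regular}, the determinantal process of $\mathsf L_n$ converges to $\X_{(\gamma+2\ell)}$, and
\begin{equation}\label{Lsmall}
\lim_{\delta\to0}\limsup_n\tr(1_{[0,\delta]}\mathsf L_n)=0 .
\end{equation}

\begin{lem}\label{lem:trap}
Let $\mathsf T_n^0$ be the orthogonal projection onto $\{p\,1_{[0,1]}:p\in\PP_\ell\}$. Then $\|\mathsf T_n-\mathsf T_n^0\|\to0$, and $\|1_{(\delta,\infty)}\mathsf T_n\|\to0$ for each $\delta>0$.
\end{lem}

\begin{proof}
We may assume that $\ell\ge1$. For $p\in\PP_\ell$, let $|p|$ be the norm of its coefficient vector, and put $N_n(p)=\|p\,1_{[0,1]}\|_{\nu_n}$. We claim that
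\begin{equation}\label{blowup}
\inf_{p\ne0}\frac{N_n(p)}{|p|}\to\infty .
\end{equation}
Otherwise, compactness and vague convergence on $(0,\infty)$ give a nonzero $p\in\PP_\ell$ with $\int_0^1|p(\xi)|^2\xi^\gamma d\xi<\infty$. This is impossible, since $\gamma+2(\ell-1)\le-1$. It follows from \eqref{blowup} that $\|1_{(\delta,\infty)}\mathsf T_n^0\|\to0$ for each $\delta>0$. Together with \eqref{Lsmall}, this gives $\|\mathsf L_n\mathsf T_n^0\|\to0$.

Put $S_n=\tilde k_n(\cdot,0)/\tilde k_n(0,0)\in\PP_{n-\ell}$. By \eqref{regular}, $S_n$ converges locally uniformly to a continuous function equal to $1$ at the origin, and $\int\xi^{2\ell}S_n^2\,d\nu_n$ is bounded. Hence $\int_{\xi>\delta}|pS_n|^2d\nu_n\le C_\delta|p|^2$. Splitting the integral at $\delta$, using \eqref{blowup}, and then letting $\delta\to0$, we obtain
\[
\|pS_n-p\,1_{[0,1]}\|_{\nu_n}=o(N_n(p))\qquad\text{uniformly in }p\in\PP_\ell .
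\]
Since $pS_n\in\PP_n$, this says that $\|(I-\mathsf K_n)\mathsf T_n^0\|\to0$. Therefore $\|(I-\mathsf T_n)\mathsf T_n^0\|\to0$. The two projections have the same finite rank, so $\|\mathsf T_n-\mathsf T_n^0\|\to0$. The second assertion follows from the corresponding one for $\mathsf T_n^0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trap}}

Let $f_1,f_2\ge0$ be continuous with compact support. Put $a=e^{-f_1(\xi)}$ and $b_n=e^{-f_2(\xi/\lambda_n)}$. By Andr\'eief's identity, the joint Laplace functional $\mathbb E\prod_ja(\xi_j)b_n(\xi_j)$ is the determinant of $\mathsf K_nab_n\mathsf K_n$ on $\PP_n$. Lemma \ref{lem:trap} and \eqref{Lsmall} give
\[
\|(a-a(0))\mathsf T_n\|\to0,\qquad\|(b_n-1)\mathsf L_n\|\to0 .
\]
So the off-diagonal block $\mathsf L_nab_n\mathsf T_n$ tends to zero in norm. The block $\mathsf L_nab_n\mathsf L_n$ lies between $cI$ and $I$ on the range of $\mathsf L_n$, with $c>0$ fixed. Taking the Schur complement, which has the fixed size $\ell$, we get
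\[
\mathbb E\prod_ja(\xi_j)b_n(\xi_j)=\det(\mathsf L_nab_n\mathsf L_n)\cdot a(0)^\ell\det(\mathsf T_n^0b_n\mathsf T_n^0)+o(1).
\]
Here each determinant is taken on the range of its projection.

By \eqref{Lsmall}, the process of $\mathsf L_n$ avoids the support of $1-b_n$ with probability tending to one. So the first determinant tends to the Laplace functional of $\X_{(\gamma+2\ell)}$ at $f_1$. The factor $a(0)^\ell$ accounts for $\ell\delta_0$.

The last determinant is the Laplace functional of $\X_\ell(\eta_n)$ at $f_2$, where now, with $\varepsilon_n=t_n-1$,
\[
d\eta_n(y)=(1+y)^\alpha v_n(\lambda_ny)\,1_{[0,1/\lambda_n]}(y)\,\frac{dF(\varepsilon_ny)}{(\beta+1)F(\varepsilon_n)} .
\]
By regular variation, $\eta_n\to y^\beta(1+y)^\alpha dy$ vaguely. If $j+\gamma<-1$, the $j$-th moment converges as well, by \eqref{potter}. Otherwise it tends to infinity, by Fatou's lemma.

If $\ell'=\ell$, all moments up to order $2\ell-2$ converge. Hence so do the kernels $k_\ell^{\eta_n}$.

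If $\ell'=\ell-1$, then $\gamma=-1-2\ell'$. The moments up to order $2\ell'-1$ converge, and the moment of order $2\ell'$ diverges. So the monic orthogonal polynomials $\pi_0,\dots,\pi_{\ell'}$ converge, and so do the norms of the first $\ell'$ of them. However,
\[
\|\pi_{\ell'}\|^2=\int y^{\ell'}\pi_{\ell'}\,d\eta_n\to\infty .
\]
The last term of $k_\ell^{\eta_n}$ therefore tends to zero locally uniformly.

In both cases $\X_\ell(\eta_n)\Rightarrow\X_{\ell'}(y^\beta(1+y)^\alpha dy)$. The limit of the joint Laplace functional is a product, which proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $d\mu=(1-x^2)^\beta h\,dx$. Then $F(\varepsilon)\sim2^\beta h(1)\varepsilon^{\beta+1}/(\beta+1)$.

Since $h>0$ almost everywhere, $\mu$ is regular in the sense of Stahl and Totik. For regular measures with this behavior at $1$, Lubinsky \cite[Theorem 2.1]{L1} shows that $h(1)k_n^\mu(1,1)$ is asymptotic to the value of the kernel for the weight $(1-x^2)^\beta$. By the classical formula for that value \cite[\S4.5]{Sz},
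\[
k_n^\mu(1,1)\sim\frac{n^{2\beta+2}}{2^{2\beta+1}\Gamma(\beta+1)\Gamma(\beta+2)\,h(1)} .
\]
So \eqref{RV} holds with $r_n=2n^2$. The density of $\hat\mu_n$ is $\xi^\beta(1+o(1))$, uniformly on bounded sets. For $\lambda>0$, the corollary now follows from Section \ref{sec:suff} and Proposition \ref{pro:transfer}, with a constant gauge.

For $\lambda=0$, the kernel of $\mathsf L_n$ is $(uv)^\ell\tilde k_n(u,v)$. By \eqref{regular}, it contributes $\mathbb J_{\gamma+2\ell}(u,v)$ in the limit. It remains to show, for $\ell\ge1$, that unit vectors $f_n$ in the range of $\mathsf T_n$ tend to zero locally uniformly.

By Lemma \ref{lem:trap}, $\int\min(\xi,1)^{2\ell}|f_n|^2d\nu_n\to0$. Proposition \ref{pro:transfer} applies to the measures $\min(\xi,1)^{2\ell}\nu_n$, so their kernels are locally bounded. Hence $f_n\to0$ locally uniformly. \qed

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

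Let $\bs_1,\bs_3$ be the Pauli matrices, $\bs_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and $\mathbf M=(I+i\bs_1)/\sqrt2$. Write $z=\cosh\zeta$ and $f(z)=\zeta^2/(4\tau^2)$.

We quote from \cite[Sections 3.4--3.6 and 4.3]{XZ} the exact formula
\begin{equation}\label{exact}
K_n(x,y)=\frac{\big(-\psi_2(f(y)),\,\psi_1(f(y))\big)\,\mathbf E^{-1}(y)\mathbf R^{-1}(y)\mathbf R(x)\mathbf E(x)\,\big(\psi_1(f(x)),\,\psi_2(f(x))\big)^T}{2\pi i(x-y)},
\end{equation}
valid for $x,y<1$ in a fixed disk centered at $1$. In this disk $\mathbf R$ is analytic, and $\mathbf R=I+O(1/n)$ for $s$ in compact subsets of $(0,\infty)$. The analytic factor $\mathbf E$ is
\begin{align*}
\mathbf E(z)&=D(\infty)^{\bs_3}\,\mathbf M^{-1}\Big(\frac{z-1}{z+1}\Big)^{-\bs_3/4}\mathbf M\,e^{\chi\bs_3}\,\mathbf M\,f(z)^{-\bs_3/4},\\
e^\chi&=\frac{(z^2-1)^{\beta/2}(z^2-t^2)^{\alpha/2}h(z)^{1/2}}{D(z)}\Big(\frac{\zeta+\tau}{\zeta-\tau}\Big)^{\alpha/2},
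\end{align*}
where $D$ is the Szeg\H o function of $w$. The last factor comes from evaluating the integral in the function $G$ of \cite{XZ}. In \cite{XZ} the product $\mathbf E^{-1}(y)\mathbf E(x)$ is estimated by $I+O(x-y)$. But $\mathbf E$ depends on $n$, and one entry of this product is in general larger by a factor $n$. We now compute that entry.

We have $z^2-t^2=\sinh(\zeta-\tau)\sinh(\zeta+\tau)$ and
\[
D(z)=e^{-(\alpha+\beta)\zeta}(\sinh\zeta)^\beta\,(\sinh(\zeta+\tau))^\alpha\exp\Big(\frac{\sinh\zeta}{2\pi}\int_{-1}^1\frac{\ln h(x)\,dx}{(z-x)\sqrt{1-x^2}}\Big).
\]
With $S(\zeta)=\sinh\zeta/\zeta$, this gives
\[
\chi=(\alpha+\beta)\zeta+\frac\alpha2\ln\frac{S(\zeta-\tau)}{S(\zeta+\tau)}
+\frac{\sinh\zeta}{2\pi}\int_{-1}^1\frac{\ln h(z)-\ln h(x)}{(z-x)\sqrt{1-x^2}}\,dx .
\]
So $\chi$ is an odd analytic function of $\zeta$ near $0$, bounded uniformly for small $\tau$, and $\chi'(0)=\kappa+O(\tau)$.

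Since $\mathbf Me^{\chi\bs_3}\mathbf M=i\bs_1\cosh\chi+\bs_3\sinh\chi$, we can write $\mathbf E=D(\infty)^{\bs_3}\mathbf M^{-1}\mathbf A\,(2\tau)^{\bs_3/2}$, where
\[
\mathbf A=\begin{pmatrix}(c\zeta)^{-1}\sinh\chi&ic^{-1}\cosh\chi\\ ic\cosh\chi&-c\zeta\sinh\chi\end{pmatrix},\qquad
c=\Big(\frac{\tanh(\zeta/2)}\zeta\Big)^{1/2}.
\]
The matrix $\mathbf A$ is analytic in $z$ near $1$, is uniformly bounded, and has determinant one. Also $D(\infty)^{\pm1}=O(1)$. Near $z=1$,
\[
\mathbf A_{12}=i\sqrt2+O(z-1),\qquad\mathbf A_{22}=-\sqrt2\,\chi'(0)(z-1)+O((z-1)^2).
\]
Hence the $(1,2)$ entry of $\mathbf A^{-1}\,d\mathbf A/dz$ at $z=1$ equals $2i\chi'(0)$.

Take $x=1-2\tau^2u$ and $y=1-2\tau^2v$, and recall that $\tau\asymp1/n$. Cauchy's estimate gives $\mathbf R'=O(1/n)$ near $1$. Conjugation by $(2\tau)^{\bs_3/2}$ multiplies the $(1,2)$ entry by $1/(2\tau)$ and enlarges no other entry. Therefore
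\[
\mathbf E^{-1}(y)\mathbf R^{-1}(y)\mathbf R(x)\mathbf E(x)=I+(x-y)\Big(\frac{i\kappa}\tau\bs_++O(1)\Big).
\]
Moreover,
\[
f(x)=-u+O(n^{-2}),\qquad f(y)=-v+O(n^{-2}),\qquad2\tau^2\,\frac{f(x)-f(y)}{x-y}=1+O(n^{-2}).
\]
The kernel $K_\Psi$ is smooth, also across the diagonal. Substitution into \eqref{exact} gives
\[
2\tau^2K_n(x,y)=K_\Psi(-u,-v;s)-\frac{\kappa\tau}\pi\,\psi_2(-u,s)\psi_2(-v,s)+O(n^{-2}),
\]
which is \eqref{rate1}.

For the functions $\psi_j(X,s)$, the $s$-equation of the Lax pair in \cite[Section 2]{XZ} takes the form
\[
\frac\partial{\partial s}\begin{pmatrix}\psi_1\\\psi_2\end{pmatrix}=\Big(\frac{iX}2\bs_++\mathbf U(s)\Big)\begin{pmatrix}\psi_1\\\psi_2\end{pmatrix},
\]
where $\mathbf U$ is traceless, independent of $X$, and analytic for $s>0$. Consequently
\[
\partial_sK_\Psi(-u,-v;s)=-\frac1{4\pi}\psi_2(-u,s)\psi_2(-v,s),
\]
and Taylor's formula turns \eqref{rate1} into \eqref{rate2}.

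Comparing \eqref{rate1} with Corollary \ref{cor} proves \eqref{ident}. In particular $K_\Psi\not\equiv0$, so $\psi_2\not\equiv0$. Thus the term of order $1/n$ is present whenever $\kappa\ne0$. \qed

\begin{rmk}
For $\alpha=0$, $\beta=\frac12$ and $h=1$, the term of order $1/n$ can be seen directly. In that case
\[
K_n(\cos\theta,\cos\theta')=\frac2{\pi\sqrt{\sin\theta\sin\theta'}}\sum_{j=1}^n\sin j\theta\,\sin j\theta' .
\]
The endpoint correction $\frac12\sin n\theta\sin n\theta'$ of the trapezoidal rule gives \eqref{rate1} with $\kappa=\frac12$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
\bibitem{Bu} A. I. Bufetov, Infinite determinantal measures and the ergodic decomposition of infinite Pickrell measures I, arXiv:1312.3161.
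\bibitem{CS} T. Claeys and G. L. F. Silva, Deformations of biorthogonal ensembles and universality, 2025.
\bibitem{ELW} B. Eichinger, M. Luki\'c and H. Woracek, Necessary and sufficient conditions for universality limits, arXiv:2409.18045.
\bibitem{FL} P. J. Forrester and S.-H. Li, Rate of convergence at the hard edge for various P\'olya ensembles of positive definite matrices, arXiv:2008.01319.
\bibitem{FRS} P. J. Forrester, A. A. Rahman and B.-J. Shen, The random matrix hard edge --- applications, exact PDFs and large $N$ expansions, arXiv:2611.10990.
\bibitem{KV} A. B. J. Kuijlaars and M. Vanlessen, Universality for eigenvalue correlations from the modified Jacobi unitary ensemble, \emph{Int. Math. Res. Not.} (2002), 1575--1600.
\bibitem{L1} D. S. Lubinsky, A new approach to universality limits at the edge of the spectrum, arXiv:math/0701169.
\bibitem{L2} D. S. Lubinsky, Universality limits for random matrices and de Branges spaces of entire functions, \emph{J. Funct. Anal.} 256 (2009), 3688--3729.
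\bibitem{MSZ} L. Molag, G. L. F. Silva and L. Zhang, Conditional thinning and multiplicative statistics of Laguerre-type orthogonal polynomial ensembles, arXiv:2602.18113.
\bibitem{So} A. Soshnikov, Determinantal random point fields, \emph{Russian Math. Surveys} 55 (2000), 923--975.
\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{XDZ} S.-X. Xu, D. Dai and Y.-Q. Zhao, Critical edge behavior and the Bessel to Airy transition in the singularly perturbed Laguerre unitary ensemble, arXiv:1309.4354.
\bibitem{XZ} S.-X. Xu and Y.-Q. Zhao, Critical edge behavior in the modified Jacobi ensemble and Painlev\'e equations, arXiv:1404.5105.
\end{thebibliography}

\end{document}
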